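\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\Dbar}{\overline{D}}
\newcommand{\pa}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\Cal}{\mathcal}
\newcommand{\BV}{\operatorname{BV}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\demo}{\noindent{\it Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{Vanishing Viscosity Limits for Circularly Symmetric 2D Flows
via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopes Filho, Mazzucato, Nussenzveig Lopes and Taylor \cite{LMNT} proved that
circularly symmetric viscous flow in a disk tends to its inviscid limit in
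the Sobolev spaces $H^{\sigma,q}$, $\sigma q<1$, even when the wall rotates
with an unbounded angular velocity. Their argument rests on Seeley's
description of the domains of fractional powers of the Dirichlet Laplacian on
$L^q$. We derive the theorem from one barrier, H\"older's inequality and a
Beta integral, and obtain the endpoint of their rate of convergence. Short
treatments of vorticity concentration, of the leading boundary layer term,
and of the annulus are included.
\end{abstract}

\section{Introduction}\label{sec:1}

Consider a viscous incompressible fluid in the unit disk $D\subset\RR^2$,
governed by
\beq
\pa_tu^\nu+\nabla_{u^\nu}u^\nu+\nabla p^\nu=\nu\Delta u^\nu,\quad \dv u^\nu=0,
\label{1.1}
\eeq
and adhering to a wall that turns with angular velocity $\alpha(t)/2\pi$:
\beq
u^\nu(t,x)=\alpha(t)f_1(x)\ \text{ for }\ x\in\pa D,\ t>0,\qquad
f_1(x)=\frac{x^\perp}{2\pi}.
\label{1.2}
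\eeq
Here $x^\perp=(-x_2,x_1)$. The initial velocity is circularly symmetric:
\beq
u^\nu(0,x)=u_0(x)=s_0(|x|)x^\perp.
\label{1.3}
\eeq
A field $u=s(|x|)x^\perp$ is divergence free, and $\nabla_uu=-s(|x|)^2x$ is
a gradient. Thus $u_0$ is a steady Euler flow, and one asks in which norms
$u^\nu(t)\rightarrow u_0$ as $\nu\searrow0$.

It is well known that this problem is linear. The fields $s(|x|)x^\perp$ are
those satisfying $u(\Phi x)=-\Phi u(x)$ for every reflection $\Phi$ fixing the
origin. The heat equation $\pa_tu^\nu=\nu\Delta u^\nu$ with data
(\ref{1.2})--(\ref{1.3}) preserves this symmetry, so its solution satisfies
(\ref{1.1}) for a suitable pressure. As in \cite{LMNT}, we therefore study
\beq
u^\nu(t)=e^{\nu tA}u_0+\Cal{S}^\nu\alpha(t),
\label{1.4}
\eeq
where $A$ is the Dirichlet Laplacian on $D$, acting componentwise, and
$\Cal{S}^\nu\alpha$ is the solution that starts from rest. A subscript $\flat$
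will mark spaces of functions vanishing for $t<0$. For
$\alpha\in C^\infty_\flat(\RR)$, the solution $\Cal{S}^\nu\alpha$ is smooth on
$\RR\times\Dbar$. For locally integrable $\alpha$, it is the distributional
limit of $\Cal{S}^\nu\alpha_k$, where $\alpha_k\in C^\infty_\flat(\RR)$ tend
to $\alpha$ in $L^1_{\rm loc}$.

Our goal is the following result. We write $p'$ for the exponent conjugate
to $p$.

\begin{theorem}\label{t1.1}
Take $q\in(1,\infty)$ and $\sigma\in[0,1/q)$, and let
\beq
\gamma=\frac12\Bigl(\frac1q-\sigma\Bigr),\qquad
1\le p<\frac1{1-\gamma}=\frac{2}{2-1/q+\sigma}.
\label{1.5}
\eeq
If $u_0\in H^{\sigma,q}(D)$, symmetric or not, and
$\alpha\in L^{p'}_\flat(\RR)$, then the function (\ref{1.4}) belongs to
$C([0,\infty),H^{\sigma,q}(D))$, and for each $T<\infty$,
\beq
\lim_{\nu\searrow0}\ \sup_{0\le t\le T}\|u^\nu(t)-u_0\|_{H^{\sigma,q}(D)}=0.
\label{1.6}
\eeq
Moreover, with $C=C(p,q,\sigma)$, we have for all $\nu,t>0$
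\beq
\|\Cal{S}^\nu\alpha(t)\|_{H^{\sigma,q}(D)}\le
C\nu^\gamma t^{\gamma-1/p'}\|\alpha\|_{L^{p'}([0,t])}.
\label{1.7}
\eeq
\end{theorem}

This is the main convergence theorem of \cite{LMNT}, stated there as
Propositions 3.1, 4.2 and 4.3 (we use the numbering of the arXiv version).
The rate given there is $\nu^{(\tau-\sigma)/2}$ for $\tau<1/q$, so
(\ref{1.7}) adds the endpoint $\tau=1/q$.

Convergence in $L^2(D)$ was known earlier. For a fixed wall see Matsui
\cite{Mat}, Bona and Wu \cite{BW} and Kelliher \cite{Ke1}. The case
$\alpha\in H^1_{\rm loc}$ is covered by Wang \cite{W}, and the case
$\alpha\in\BV$ by Lopes Filho, Mazzucato and Nussenzveig Lopes \cite{LMN}.
Later work on symmetric flows includes corrector expansions for smooth data
\cite{GKLMN} and anisotropic viscosity \cite{GMM}. For the full range
(\ref{1.5}), the simplest argument we know of is the one in \cite{LMNT}. It
is brief once four substantial results are granted: $L^q$ elliptic regularity
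up to the boundary, holomorphy of $e^{tA}$ on $L^q$, and Seeley's theorems
\cite{Se1}, \cite{Se2} on complex powers and on interpolation with boundary
conditions. These identify $H^{\sigma,q}(D)$ with the domain of
$(-A)^{\sigma/2}$ on $L^q(D)$ and give the smoothing estimates on that scale.
The general theory of rough Dirichlet data in \cite{LV} is likewise built on
a functional calculus.

The proof below uses none of these results, nor any Hardy inequality,
singular integral estimate or multiplier theorem. If $P(t)$ is the Poisson
operator of the heat equation, a barrier shows that
$P(t):L^q(\pa D)\rightarrow H^{\sigma,q}(D)$ has norm $O(t^{\gamma-1})$, and
(\ref{1.7}) is then H\"older's inequality. The point is that this bound, with
its exact exponent, also disposes of the initial data. Extend $u_0$ to the
plane and let it diffuse there. The resulting values on $\pa D$ have size
$O(t^{-\gamma})$, and we treat them as one more singular motion of the wall.
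Their effect in $D$ is bounded by a multiple of
\beq
\int_0^t(t-s)^{\gamma-1}s^{-\gamma}\,ds=\frac{\pi}{\sin\pi\gamma},
\label{1.8}
\eeq
which does not depend on $t$. A density argument completes the proof.

The separate ingredients are not new. Barriers at exterior disks are
classical, and so are Gaussian bounds on derivatives of the Dirichlet heat
kernel; see \cite{Z} and \cite{EO} for much more general statements. Poisson
kernel bounds are applied to rough boundary data in \cite{AB} and \cite{BZ}.
Killip, Visan and Zhang \cite{KVZ} compare the Dirichlet and Euclidean heat
kernels, together with square functions and Hardy inequalities, to identify
Sobolev spaces on exterior domains. The use of a scale invariant Beta integral
and density is familiar from Kato \cite{K}. Our contribution is the way these
are combined.

The paper is arranged as follows. The barrier argument is in \S\ref{sec:2}.
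We treat $\Cal{S}^\nu\alpha$ in \S\ref{sec:3} and $e^{\nu tA}u_0$ in
\S\ref{sec:4}, and this ends the proof of Theorem \ref{t1.1}. The remaining
sections recover companion results of \cite{LMNT}: convergence for
$\alpha\in L^1$ in \S\ref{sec:5}, concentration of vorticity in
\S\ref{sec:6}, the boundary layer to leading order in \S\ref{sec:7}, and the
annulus in \S\ref{sec:8}. We do not revisit their discussion of the pressure,
of Brownian $\alpha$, of higher norms for compatible data, or of layer
potential expansions.

\section{Pointwise bounds on the Poisson kernel}\label{sec:2}

Call $w$ {\it caloric} if $\pa_tw=\Delta w$, and write $B_r(x)$ for the open
disk of radius $r$ about $x$. Besides the weak maximum principle, we need two
textbook facts. The first is the interior estimate (\cite{Ev}, \S2.3): if $w$
is caloric on $Q=[t-r^2,t]\times B_r(x)$, then
\beq
|\nabla^kw(t,x)|\le C_kr^{-k}\sup_Q|w|.
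\label{2.1}
\eeq
The second concerns the kernel $G(t,x,y)$ of $e^{tA}$. By its eigenfunction
expansion, it is smooth on $(0,\infty)\times\Dbar\times\Dbar$, symmetric,
caloric in each space variable, and zero when $x$ or $y$ lies on $\pa D$.
By the maximum principle, it lies between $0$ and the kernel of the heat
semigroup $e^{t\Delta}$ on $\RR^2$. Since $\lambda^2/4\ge\lambda-1$, we get
\beq
0\le G(t,x,y)\le\frac{e^{-|x-y|^2/4t}}{4\pi t}\le t^{-1}E(t,x-y),\qquad
E(t,z)=e^{-|z|/\sqrt t}.
\label{2.2}
\eeq
A bound of this form can be differentiated once, up to the boundary.

\begin{proposition}\label{p2.1}
Let $w\in C^\infty((0,\infty)\times\Dbar)$ be real, caloric, and zero on
$\pa D$. Suppose that $|w(t,x)|\le t^{-m}E(t,x-y)$ for all $(t,x)$, with
$m\ge0$ and $y\in\RR^2$ fixed. Then, on $(0,\infty)\times\Dbar$,
\beq
|\nabla w(t,x)|\le C_m\,t^{-m-1/2}E(t,x-y).
\label{2.3}
\eeq
\end{proposition}
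\demo
By continuity we may take $x\in D$. Put $r=\sqrt t/2$ and
$d=\text{dist}(x,\pa D)$. On $[t-r^2,t]\times(\Dbar\cap B_{4r}(x))$ we have
\[
|w|\le M:=(4/3)^me^2\,t^{-m}E(t,x-y),
\]
and we must show that $|\nabla w(t,x)|\le CM/r$. If $d\ge r/2$, this is
(\ref{2.1}) with radius $r/2$.

If $d<r/2$, let $B_r(a)$ be the disk outside $D$ that touches $\pa D$ at a
point nearest to $x$. Then $|x-a|=r+d$, so $B_{2r}(a)\subset B_{4r}(x)$. On
$Q=[t-r^2,t]\times(D\cap B_{2r}(a))$ consider
\beq
\psi(s,z)=4\Bigl(1-\frac{r^2}{|z-a|^2}\Bigr)+\frac{t-s}{r^2}.
\label{2.4}
\eeq
There we have $\psi\ge0$ and
$(\pa_s-\Delta)\psi=16r^2|z-a|^{-4}-r^{-2}\ge0$. Also $\psi\ge1$ where
$s=t-r^2$ or $|z-a|=2r$, while $w=0$ on the rest of the parabolic boundary of
$Q$. Hence $|w|\le M\psi$ on $Q$.

On the cylinder $[t-d^2,t]\times B_d(x)$ we have $|z-a|\le r+2d<2r$. So this
cylinder lies in $Q$, and the inequality $1-\lambda^{-2}\le2(\lambda-1)$
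gives $\psi\le16d/r+d^2/r^2\le17d/r$ on it. Now (\ref{2.1}) with radius $d$
yields $|\nabla w(t,x)|\le17C_1M/r$.
\qed

For $x\in\Dbar$ and $y\in\pa D$, with $n_y$ the outward normal, define
\beq
P(t,x,y)=-\frac{\pa G}{\pa n_y}(t,x,y),\qquad
P(t)g(x)=\int_{\pa D}P(t,x,y)g(y)\,dS(y).
\label{2.5}
\eeq

\begin{proposition}\label{p2.2}
For $t>0$, $x\in\Dbar$ and $y\in\pa D$,
\beq
|P(t,x,y)|+\sqrt t\,|\nabla_xP(t,x,y)|\le Ct^{-3/2}E(t,x-y).
\label{2.6}
\eeq
\end{proposition}
\demo
Fix $x$ and apply Proposition \ref{p2.1} to $G(\cdot,x,\cdot)$, with $m=1$.
This bounds $P$. Next fix $y$. The function $P(\cdot,\cdot,y)$ is smooth and
caloric, and it vanishes for $x\in\pa D$, since then $G(t,x,\cdot)\equiv0$.
Apply Proposition \ref{p2.1} to it, with $m=3/2$.
\qed

\section{$L^q$-Sobolev estimates on $\Cal{S}^\nu\alpha$}\label{sec:3}

The part of $\pa D$ inside a disk of radius $R$ has length at most $CR$.
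Therefore
\beq
\int_{\pa D}E(t,x-y)\,dS(y)\le C\sqrt t,\qquad
\int_{\RR^2}E(t,x-y)\,dx=2\pi t,
\label{3.1}
\eeq
the first bound holding for all $x\in\RR^2$. By H\"older's inequality
(Schur's test), an integral operator with kernel $k(x,y)\ge0$ has $L^q$ norm
at most $(\sup_x\int k\,dy)^{1/q'}(\sup_y\int k\,dx)^{1/q}$. So the operators
with kernel $E(t,x-y)$ satisfy
\beq
\aligned
\|E(t)\|_{L^q(\pa D)\rightarrow L^q(\RR^2)}&\le Ct^{1/2+1/(2q)},\\
\|E(t)\|_{L^q(\RR^2)\rightarrow L^q(\pa D)}&\le Ct^{1-1/(2q)}.
\endaligned
\label{3.2}
\eeq

Recall that $H^{\sigma,q}(D)$ consists of the restrictions to $D$ of
functions $(1-\Delta)^{-\sigma/2}F$ with $F\in L^q(\RR^2)$, and is normed by
the infimum of $\|F\|_{L^q}$. We use the familiar inequality
\beq
\|f\|_{H^{\sigma,q}(D)}\le C\|f\|_{L^q}^{1-\sigma}\|\nabla f\|_{L^q}^\sigma,
\qquad f\in C^1(\Dbar),\quad f|_{\pa D}=0.
\label{3.3}
\eeq
To check it for $0<\sigma<1$, extend $f$ by zero and write
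\[
(1-\Delta)^{\sigma/2}f=c_\sigma\int_0^\infty
(f-e^{-s}e^{s\Delta}f)\,s^{-1-\sigma/2}\,ds.
\]
The term in parentheses has $L^q$ norm at most $2\|f\|_{L^q}$. Its norm is
also at most $C\sqrt s\,\|\nabla f\|_{L^q}$, by the bounds
$\|f(\cdot-h)-f\|_{L^q}\le|h|\,\|\nabla f\|_{L^q}$ and $1-e^{-s}\le\sqrt s$
and Poincar\'e's inequality. Splitting the integral at
$\sqrt s=\|f\|_{L^q}/\|\nabla f\|_{L^q}$ gives (\ref{3.3}).

\begin{proposition}\label{p3.1}
With $q,\sigma,\gamma$ as in Theorem \ref{t1.1}, we have for all $t>0$
\beq
\|P(t)g\|_{H^{\sigma,q}(D)}\le Ct^{\gamma-1}\|g\|_{L^q(\pa D)}.
\label{3.4}
\eeq
\end{proposition}
\demo
By (\ref{2.6}) and the first line of (\ref{3.2}),
\[
\|P(t)g\|_{L^q(D)}+\sqrt t\,\|\nabla P(t)g\|_{L^q(D)}
\le Ct^{1/(2q)-1}\|g\|_{L^q(\pa D)}.
\]
Since $P(t)g$ is smooth on $\Dbar$ and zero on $\pa D$, (\ref{3.3}) applies.
\qed

Now let $w\in C^\infty([0,\infty)\times\Dbar)$ be caloric. Green's identity
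gives
\[
\frac{d}{ds}\int_DG(t-s,x,y)w(s,y)\,dy=\int_{\pa D}P(t-s,x,y)w(s,y)\,dS(y)
\]
for $0<s<t$. Integrating in $s$, we obtain the usual representation
\beq
w(t)=e^{tA}w(0)+\int_0^tP(t-s)w(s)\,ds,
\label{3.5}
\eeq
in which $P$ acts on boundary values. The integral converges in
$H^{\sigma,q}(D)$ by (\ref{3.4}). For $\alpha\in C^\infty_\flat(\RR)$ we may
take $w(s)=\Cal{S}^\nu\alpha(s/\nu)$, and find
\beq
\Cal{S}^\nu\alpha(t)=\int_0^tk_\nu(t-s)\alpha(s)\,ds,\qquad
k_\nu(t)=\nu P(\nu t)f_1.
\label{3.6}
\eeq
By (\ref{3.4}),
\beq
\|k_\nu(t)\|_{H^{\sigma,q}(D)}\le C\nu^\gamma t^{\gamma-1}.
\label{3.7}
\eeq
This is integrable near $t=0$, so (\ref{3.6}) persists for locally integrable
$\alpha$, by approximation and Young's inequality.

\begin{proposition}\label{p3.2}
If (\ref{1.5}) holds and $\alpha\in L^{p'}_\flat(\RR)$, then
$\Cal{S}^\nu\alpha$ belongs to $C_\flat(\RR,H^{\sigma,q}(D))$ and satisfies
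(\ref{1.7}).
\end{proposition}
\demo
Since $p(1-\gamma)<1$, the right side of (\ref{3.7}) has norm
$C\nu^\gamma t^{\gamma-1/p'}$ in $L^p([0,t])$. H\"older's inequality in
(\ref{3.6}) gives (\ref{1.7}). The convolution is continuous in $t$ because
$p<\infty$, so that translation is continuous in $L^p(\RR,H^{\sigma,q}(D))$.
\qed

\section{$L^q$-Sobolev convergence of $e^{\nu tA}u_0$}\label{sec:4}

Write $u_0=U|_D$, where $U=(1-\Delta)^{-\sigma/2}F$ and $F\in L^q(\RR^2)$.
We first measure the free evolution of $U$ on the wall.

\begin{proposition}\label{p4.1}
For $0\le\sigma<1/q$ and $s>0$,
\beq
\|e^{s\Delta}U\|_{L^q(\pa D)}\le Cs^{-\gamma}\|F\|_{L^q(\RR^2)}.
\label{4.1}
\eeq
\end{proposition}
\demo
For $\sigma=0$, combine (\ref{2.2}) with the second line of (\ref{3.2}).
For $\sigma>0$, insert that case into
\[
e^{s\Delta}U=\frac1{\Gamma(\sigma/2)}\int_0^\infty
\lambda^{\sigma/2-1}e^{-\lambda}\,e^{(s+\lambda)\Delta}F\,d\lambda
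\]
and use
$\int_0^\infty\lambda^{\sigma/2-1}(s+\lambda)^{-1/(2q)}\,d\lambda
=Cs^{-\gamma}$. The last integral is finite because $0<\sigma<1/q$.
\qed

\begin{proposition}\label{p4.2}
For $0\le\sigma<1/q$, the operators $e^{tA}$ form a bounded, strongly
continuous semigroup on $H^{\sigma,q}(D)$.
\end{proposition}
\demo
Set $R(t)F=(e^{t\Delta}U)|_D-e^{tA}u_0$. If $F$ is a Schwartz function, so is
$U$, and (\ref{3.5}) with $w(s)=e^{s\Delta}U$ reads
\beq
R(t)F=\int_0^tP(t-s)\,e^{s\Delta}U\,ds.
\label{4.2}
\eeq
Hence, by (\ref{3.4}), (\ref{4.1}) and (\ref{1.8}),
\beq
\|R(t)F\|_{H^{\sigma,q}(D)}\le
C\|F\|_{L^q}\int_0^t(t-s)^{\gamma-1}s^{-\gamma}\,ds=C'\|F\|_{L^q}.
\label{4.3}
\eeq
By (\ref{2.2}), $R(t)$ is continuous from $L^q(\RR^2)$ to $L^q(D)$. So
(\ref{4.2}) and (\ref{4.3}) extend by density to all $F\in L^q(\RR^2)$.

For Schwartz $F$ we can also use $|e^{s\Delta}U|\le\|U\|_{L^\infty}$ in
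(\ref{4.2}), which gives $\|R(t)F\|_{H^{\sigma,q}(D)}=O(t^\gamma)$. Thus the
operators $R(t)$ are uniformly bounded and tend to zero on a dense set. It
follows that $R(t)F\rightarrow0$ in $H^{\sigma,q}(D)$ as $t\searrow0$, for
every $F\in L^q(\RR^2)$. Finally,
\[
\|e^{tA}u_0-u_0\|_{H^{\sigma,q}(D)}\le
\|e^{t\Delta}F-F\|_{L^q(\RR^2)}+\|R(t)F\|_{H^{\sigma,q}(D)}.
\]
The right side is at most $C\|F\|_{L^q}$ and tends to zero with $t$.
Continuity at positive times follows from the semigroup law.
\qed

In view of (\ref{1.4}), Propositions \ref{p3.2} and \ref{p4.2} prove
Theorem \ref{t1.1}.

\section{Negative norms and interior norms}\label{sec:5}

To reach every $p'\ge1$, one weakens the norm or stays away from the wall,
as in \S5 and \S7 of \cite{LMNT}. For $\sigma<0$, let $\Cal{D}_\sigma$ be
the completion of $L^2(D)$ in the norm $\|(-A)^{\sigma/2}f\|_{L^2}$, defined
by the spectral theorem.

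\begin{proposition}\label{p5.1}
For $-3/2<\sigma<0$, the estimate (\ref{1.7}) holds in $\Cal{D}_\sigma$,
with $q=2$ in (\ref{1.5}). For $\sigma<-3/2$,
\beq
\|\Cal{S}^\nu\alpha(t)\|_{\Cal{D}_\sigma}\le C\nu\|\alpha\|_{L^1([0,t])}.
\label{5.1}
\eeq
\end{proposition}
\demo
The semigroup law for $G$ gives $e^{\lambda A}P(t)=P(t+\lambda)$, so
\[
(-A)^{\sigma/2}P(t)f_1=\frac1{\Gamma(-\sigma/2)}\int_0^\infty
\lambda^{-\sigma/2-1}P(t+\lambda)f_1\,d\lambda.
\]
By (\ref{3.4}), $\|P(t)f_1\|_{L^2}\le Ct^{-3/4}$. This norm also decays
exponentially for $t\ge1$, since the first eigenvalue of $-A$ is positive.
Hence $\|P(t)f_1\|_{\Cal{D}_\sigma}$ is $O(t^{\gamma-1})$ in the first case
and bounded in the second. Apply H\"older's inequality to (\ref{3.6}).
\qed

\begin{proposition}\label{p5.2}
Let $\Omega\subset\subset\Cal{O}\subset D$ be open. If $u_0\in L^2(D)$,
$u_0|_{\Cal{O}}\in H^k(\Cal{O})$ and $\alpha\in L^1_\flat(\RR)$, then
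$u^\nu(t)\rightarrow u_0$ in $H^k(\Omega)$, uniformly for $t\in[0,T]$.
\end{proposition}
\demo
Let $\delta=\text{dist}(\Omega,\pa D)$. Use (\ref{2.6}), and (\ref{2.1}) with
radius $\delta\sqrt t/2$. For $x\in\Omega$ and $t\le1$ this gives
\[
|\nabla_x^jP(t,x,y)|\le C_{j,\delta}\,t^{-(3+j)/2}e^{-\delta/\sqrt t}
\le C'_{j,\delta}.
\]
Let $U$ be the extension of $u_0$ by zero. From (\ref{3.6}), (\ref{4.1}) and
(\ref{4.2}), with $\sigma=0$ and $q=2$, we get for $\nu t\le1$
\[
\|u^\nu(t)-e^{\nu t\Delta}U\|_{H^k(\Omega)}\le
C\nu\|\alpha\|_{L^1}+C(\nu t)^{3/4}\|u_0\|_{L^2}.
\]
Take $\varphi\in C_0^\infty(\Cal{O})$ equal to $1$ near $\overline\Omega$. As
$s\searrow0$, we have $e^{s\Delta}(\varphi U)\rightarrow\varphi U$ in
$H^k(\RR^2)$, and the Gaussian formula shows that
$e^{s\Delta}(U-\varphi U)\rightarrow0$ in $H^k(\Omega)$.
\qed

\section{A formula for the vorticity}\label{sec:6}

Let $\alpha\in\BV_\flat(\RR)$. Since $f_1$ is harmonic, (\ref{3.5}) gives
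$\int_0^tP(s)f_1\,ds=f_1-e^{tA}f_1$. So (\ref{3.6}) and Fubini's theorem
return the formula of \cite{LMNT}, Proposition 2.1:
\beq
\Cal{S}^\nu\alpha(t)=\int_{[0,t)}V(\nu(t-s))\,d\alpha(s),\qquad
V(t)=f_1-e^{tA}f_1.
\label{6.1}
\eeq

Suppose $u_0\in L^2(D)$ has the form (\ref{1.3}), and
$\omega_0=\rot u_0\in L^1(D)$. Let $\mu$ be arc length on $\pa D$, normalized
to have mass $1$. Integration by parts gives, for $\phi\in C^\infty(\Dbar)$,
\beq
-\int_Du_0\cdot\nabla^\perp\phi\,dx=\langle\omega_0-b\mu,\phi\rangle,\qquad
b=2\pi s_0(1)=\int_D\omega_0\,dx.
\label{6.2}
\eeq

Let $A_N$ be the Neumann Laplacian. We use the standard fact that $e^{tA_N}$
is a positive, symmetric, strongly continuous contraction semigroup on both
$C(\Dbar)$ and $L^1(D)$, which fixes constants. It acts on measures by
duality. For $u_0\in H^1_0(D)$, Proposition 9.2 of \cite{LMNT} shows that the
vorticity evolves by this semigroup. Testing against $\nabla^\perp\phi$, as
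Kelliher does in \cite{Ke2}, removes the compatibility condition. The
following result contains Propositions 9.4--9.7 of \cite{LMNT}.

\begin{proposition}\label{p6.1}
For such $u_0$ and $\alpha$, and $t>0$, the vorticity $\omega^\nu=\rot u^\nu$
is
\beq
\omega^\nu(t)=e^{\nu tA_N}(\omega_0-b\mu)
+\int_{[0,t)}e^{\nu(t-s)A_N}\mu\ d\alpha(s).
\label{6.3}
\eeq
Its integral is $\alpha(t-)$, and its $L^1$ norm is at most
$\|\omega_0\|_{L^1}+|b|+|d\alpha|([0,t))$. As $\nu\searrow0$,
\beq
\omega^\nu(t)\longrightarrow\omega_0+\bigl(\alpha(t-)-b\bigr)\mu,\quad
\text{weak}^*\text{ in }C(\Dbar)'.
\label{6.4}
\eeq
Also $\omega^\nu(t)\rightarrow\omega_0$ in $L^1_{\rm loc}(D)$, and in
$L^1(D)$ if $b=0$ and $\alpha\equiv0$.
\end{proposition}
\demo
Let $\phi$ be smooth, radial, and constant near $\pa D$. Then $e^{tA_N}\phi$
is smooth on $[0,\infty)\times\Dbar$. It is radial and has zero normal
derivative, so its whole gradient vanishes on $\pa D$. Therefore
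$\nabla^\perp e^{tA_N}\phi=e^{tA}\nabla^\perp\phi$, and by (\ref{6.2}),
\[
\int_D\phi\,\rot e^{tA}u_0\,dx=-\int_Du_0\cdot e^{tA}\nabla^\perp\phi\,dx
=\langle\omega_0-b\mu,e^{tA_N}\phi\rangle.
\]
Such $\phi$ are dense among the radial continuous functions, and a rotation
invariant measure is determined by its action on these. Hence
$\rot e^{tA}u_0=e^{tA_N}(\omega_0-b\mu)$. For $u_0=f_1$ we have
$\omega_0=1/\pi$ and $b=1$, so $\rot V(t)=e^{tA_N}\mu$. With (\ref{6.1}),
this proves (\ref{6.3}).

The other assertions are read off from (\ref{6.3}). Indeed, as $s\searrow0$,
$e^{sA_N}\omega_0\rightarrow\omega_0$ in $L^1(D)$. The functions
$e^{sA_N}\mu$ are probability densities that tend weak$^*$ to $\mu$, so their
mass on any compact subset of $D$ tends to zero.
\qed

\section{Width and profile of the boundary layer}\label{sec:7}

Put $d=1-|x|$. For $y\in\pa D$ we have
$E(s,x-y)\le e^{-d/(2\sqrt s)}E(4s,x-y)$. By (\ref{2.6}) and (\ref{3.1}),
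\[
|P(s)g(x)|\le Cs^{-1}e^{-d/(2\sqrt s)}\|g\|_{L^\infty}
\le Cd^{-2}\|g\|_{L^\infty}.
\]
Suppose $\alpha$ is bounded and $u_0\in C(\Dbar)$, and let $U$ be a
continuous, compactly supported extension of $u_0$. Then (\ref{3.6}) and
(\ref{4.2}) give
\beq
|u^\nu(t,x)-e^{\nu t\Delta}U(x)|\le
\frac{C\nu t}{d^2}\bigl(\|U\|_{L^\infty}+\|\alpha\|_{L^\infty}\bigr).
\label{7.1}
\eeq
So $u^\nu\rightarrow u_0$ uniformly on $\{t\le T,\ d\ge\delta(\nu)\}$ whenever
$\delta(\nu)/\sqrt\nu\rightarrow\infty$, which contains Proposition 10.3 of
\cite{LMNT}.

Inside the layer, the double layer potential of \cite{LMNT},
Proposition 11.1, may be replaced by the classical profile for an impulsively
started flat plate; compare the correctors in \cite{GKLMN}.

\begin{proposition}\label{p7.1}
Let $\Theta(t,r)=\erfc\bigl((1-r)/\sqrt{4t}\bigr)$. Then
\beq
|V(t,x)-\Theta(t,|x|)f_1(x)|\le\sqrt t,\qquad t>0,\ x\in\Dbar.
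\label{7.2}
\eeq
\end{proposition}
\demo
The difference $Z=V-\Theta f_1$ lies in $H^2(D)\cap H^1_0(D)$ for $t>0$, and
tends to zero in $L^2(D)$ as $t\searrow0$. Since $\Theta_t=\Theta_{rr}$ and
$\Delta(\Theta f_1)=(\Theta_{rr}+3\Theta_r/r)f_1$, we have
\[
|(\pa_t-\Delta)Z|=\frac{3}{2\pi}|\Theta_r|\le\frac{3}{2\pi\sqrt{\pi t}}
\le\frac1{2\sqrt t}.
\]
Apply Duhamel's formula, noting that $e^{tA}$ is a contraction on $L^\infty$.
\qed

By (\ref{6.1}), this gives $\Cal{S}^\nu\alpha(t)$ explicitly for
$\alpha\in\BV_\flat(\RR)$, with a uniform error of at most
$\sqrt{\nu t}\,|d\alpha|([0,t))$.

\section{Flow between two rotating circles}\label{sec:8}

Finally, let $\Cal{A}=\{\rho<|x|<1\}$, with outer boundary $\Sigma_1$ and
inner boundary $\Sigma_2$, and prescribe $u^\nu=\alpha_j(t)f_1$ on
$\Sigma_j$. Let $\mu_j$ be normalized arc length on $\Sigma_j$.

\begin{proposition}\label{p8.1}
Theorem \ref{t1.1} holds on $\Cal{A}$ with $\alpha=(\alpha_1,\alpha_2)$, the
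constant in (\ref{1.7}) now depending also on $\rho$ and on an upper bound
for $\nu t$. If $u_0\in L^2(\Cal{A})$ has the form (\ref{1.3}),
$\omega_0\in L^1(\Cal{A})$ and $\alpha_j\in\BV_\flat(\RR)$, then for $t>0$
the vorticity $\omega^\nu(t)$ tends weak$^*$ to
\beq
\omega_0+\bigl(\alpha_1(t-)-2\pi s_0(1)\bigr)\mu_1
-\rho^2\bigl(\alpha_2(t-)-2\pi s_0(\rho)\bigr)\mu_2.
\label{8.1}
\eeq
\end{proposition}
\demo
Apart from boundedness and smoothness, the domain entered
\S\S\ref{sec:2}--\ref{sec:4} only through (\ref{3.1}), which still holds, and
through the exterior disks. The annulus has exterior disks of each radius
$r\le\rho$. For $t\le T_0$, we therefore take
$r=\sqrt t\,\min(1/2,\rho/\sqrt{T_0})$ in Proposition \ref{p2.1}. Formula
(\ref{3.6}) becomes a sum of two terms, one for each circle, and the rest is
unchanged.

For the vorticity, the measure in (\ref{6.2}) is now
\[
\omega_0-2\pi s_0(1)\mu_1+2\pi\rho^2s_0(\rho)\mu_2.
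\]
In (\ref{6.1}), replace $f_1$ by the harmonic field $h_j$ that equals $f_1$
on $\Sigma_j$ and vanishes on the other circle, and sum over $j$. Each $h_j$
is a combination of $x^\perp$ and $|x|^{-2}x^\perp$, so $\rot h_j$ is
constant. The proof of Proposition \ref{p6.1}, with $\phi$ constant near each
circle, gives
\[
\rot(h_1-e^{tA}h_1)=e^{tA_N}\mu_1,\qquad
\rot(h_2-e^{tA}h_2)=-\rho^2e^{tA_N}\mu_2,
\]
and then (\ref{8.1}).
\qed

\noindent{\it Remark.}
Formulas (13.31) and (13.38) in the arXiv version of \cite{LMNT} have $\rho$
where (\ref{8.1}) has $\rho^2$. The example $u_0=|x|^{-2}x^\perp$,
$\alpha_j\equiv0$, confirms the square: here $\omega_0=0$, and the limit must
have total mass zero.

\end{document}
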